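# Simulating open quantum systems of any size with giant atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giant atoms on a common waveguide have been proposed as a scalable simulator for open quantum many-body systems. However, the proposal treats the waveguide as memoryless, which a long waveguide is not, and it has no error bound for many atoms. Here, we keep every propagation delay and prove that the same layout, with a new control protocol, remains accurate for any number of atoms. We first show that modulating the atoms in step with the delay realizes any finite-range two-body Hamiltonian together with any finite-range correlated dissipation that is linear in the spins, without ancillas. We then show that local observables have an error $O(\gamma\tau)$, where $\gamma$ is the atom–waveguide coupling and $\tau$ is the travel time across *one* atom. The bounds on the error, the run time, and the control strengths are all independent of the number of atoms. We further prove that no local control can improve this order in $\gamma\tau$. Finally, we extend the simulation to all finite-range Lindbladians by adding ancilla atoms. The price is a control bandwidth that grows polynomially with the simulated time and the inverse error.

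## I. Introduction

Open quantum many-body systems are natural targets for quantum simulation, since they are ubiquitous and hard to treat classically. A simulator for them must supply tunable interactions and tunable dissipation at every site. Giant atoms, which couple to a waveguide at several points, can do both without coupling elements: interference makes their decay frequency dependent and lets them interact without decoherence [1,2]. Chen and Kockum used these properties to propose a simulator for spin chains with on-site decay [3], and the gate set has since been extended [4–6].

Despite this progress, it has remained unknown whether such a simulator works when it is large. The many-atom protocols rest on a master equation that neglects the travel time of photons. Reference [3] estimates that this approximation becomes a concern at tens to hundreds of qubits, and both Refs. [3,4] leave the many-body effects of delay as an open problem. Recent studies reinforce the concern: a delay that is harmless for a few emitters can matter for many [7,8].

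Existing rigorous results do not settle the question. The Born–Markov bounds of Ref. [9] grow with system size. The size-independent bounds of Ref. [10] assume a separate bath for each site, along with a conjectured relaxation property. The guarantees for analog simulators in Ref. [11] take Markovian damping of ancillas as given, and those for digital algorithms [12] take gates as given. Light cones are known for baths with memory [13], but they do not imply Lindblad dynamics. The difficulty with a shared waveguide is that its memory does not decay with distance, so an atom feels every other atom whose light has had time to arrive.

To remove this obstacle, we here introduce a protocol that is synchronized with the delays, and we analyze it without a Born or Markov approximation. It improves on Refs. [3,4] in three ways. First, it realizes general correlated dissipation in addition to on-site decay. Second, it has a proven error bound, valid for all initial states, that does not grow with the number of atoms. Third, this bound has the best possible order in the delay.

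Several ingredients are borrowed. Time averaging in the frame of the control is standard [14], and so is the use of detuning to decouple qubits [3]. Du *et al.* noted that a modulation commensurate with the delay can keep a single giant atom dark [15]. Modulation has been used to shape jump operators in Refs. [16,17]. Our handling of the field uses its Gaussian nature, as in Refs. [9,13], and we pass from short to long times with a Lieb–Robinson argument, as in Refs. [11,18]. The new elements are the synchronized protocol, the control of crosstalk uniformly in system size, and the lower bound.

Section II sets up the model with delays, and Section III specifies the systems to be simulated. We construct the protocol in Section IV, bound its errors in Section V, and turn to scaling and limitations in Section VI. Section VII concludes. The proofs are completed in Appendixes A–E.

## II. General idea for quantum simulation with delays

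We consider $N$ two-level giant atoms. Atom $n$ couples to a bidirectional waveguide at the points $na$ and $na+d$, with strength $\gamma$ at each. We take $a<d$ to be integer multiples of a length $\ell$, with no two points coinciding. With $v$ the speed of light, we define

$$\tau_0=\ell/v,\qquad \tau=d/v,\qquad D=d/\ell .$$

Two atoms are braided if $0<|n-m|\le R$, where $R$ is the largest integer with $Ra<d$. The nearest-neighbor layout of Ref. [3] has $(a,d)=(5\ell,6\ell)$, and its four-atom all-to-all layout has $(a,d)=(\ell,8\ell)$.

The only controls are the frequency and the complex drive amplitude of each atom. They can generate any path $V_n(t)$ of single-qubit unitaries. We work in the frame that follows these paths, applying $V_n(0)$ at the start and undoing $V_n(T)$ at the final time $T$. The coupling operator of atom $n$ is then $A_n(t)=V_n^\dagger(t)\sigma_n^-V_n(t)$. It can follow any path of *rotated lowering operators* $(\mathbf e_1-i\mathbf e_2)\cdot\boldsymbol\sigma_n/2$, where $\mathbf e_{1,2}$ are real orthonormal vectors.

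We label coupling points by $\alpha,\beta$ and write $A_\alpha$ for the operator of the atom that point $\alpha$ belongs to. With the usual rotating-wave coupling, flat spectrum, and linear dispersion, the Hamiltonian is ($\hbar=1$)

$$H(t)=H_1+\sum_\alpha\left[A_\alpha^\dagger(t)B_\alpha(t)+\text{H.c.}\right]. \tag{1}$$

Here, $H_1$ is a sum of single-atom terms supplied by the control, and $B_\alpha(t)=\sqrt{\gamma/2}\,[b_R(t-x_\alpha/v)+b_L(t+x_\alpha/v)]$. The right- and left-moving white-noise fields $b_{R,L}$ start in vacuum. With $\tau_{\alpha\beta}=|x_\alpha-x_\beta|/v$,

$$K_{\alpha\beta}(t-s)\equiv[B_\alpha(t),B_\beta^\dagger(s)]=\frac\gamma2\left[\delta(t-s-\tau_{\alpha\beta})+\delta(t-s+\tau_{\alpha\beta})\right]. \tag{2}$$

Let $U(t)$ be the propagator of Eq. (1), and write $X_t=U^\dagger(t)XU(t)$. Every atomic operator $X$ obeys the exact equation (Appendix B)

$$\partial_t\langle X_t\rangle=i\langle[H_1,X]_t\rangle+\frac\gamma2\sum_{\alpha,\beta:\,\tau_{\alpha\beta}<t}\left\langle[A_\alpha^\dagger(t),X]_t\,A_\beta(s)_s+A_\beta^\dagger(s)_s\,[X,A_\alpha(t)]_t\right\rangle, \tag{3}$$

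where $s=t-\tau_{\alpha\beta}$. If all subscripts were equal, the sum would be the expectation value of

$$\mathcal G_tX=\frac\gamma2\sum_{\alpha,\beta}\left([A_\alpha^\dagger(t),X]A_\beta(s)+A_\beta^\dagger(s)[X,A_\alpha(t)]\right). \tag{4}$$

Our strategy is to divide the atoms into small groups with different carrier frequencies. Terms of Eq. (3) that connect different groups then oscillate and nearly cancel, however long their delay. Terms within a group have delays below $2\tau$, so Eq. (4) describes them well. It remains to choose $A_n(t)$ such that Eq. (4) averages to the desired generator.

## III. Models to simulate — spin chains with correlated dissipation

As in Ref. [3], primes mark the quantities to be simulated. We wish to evolve for a time $t'$ under

$$H'=\sum_{n<m}\sum_{u,u'}J'^{\,uu'}_{nm}\sigma_n^u\sigma_m^{u'}+\sum_{n,u}h'^{\,u}_n\sigma_n^u, \tag{5}$$

$$\mathcal L'\rho=-i[H',\rho]+\sum_{n,m}\sum_{u,u'}\Gamma'^{\,uu'}_{nm}\left(\sigma_n^u\rho\,\sigma_m^{u'}-\tfrac12\{\sigma_m^{u'}\sigma_n^u,\rho\}\right), \tag{6}$$

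with $u,u'\in\{x,y,z\}$. The matrix $\Gamma'$ is positive semidefinite, all coefficients have modulus at most $J$, and those with $|n-m|>R$ vanish. They are otherwise arbitrary. Besides the on-site decay of Refs. [3,4], this class contains thermal baths, correlated dephasing, and collective loss and gain.

Such a model can be built from two types of terms. An *exchange term* acts on two braided atoms through rotated lowering operators $S_n$ and $S_m$:

$$\mathcal L_\mu\rho=-i\gamma\sin\theta\,[S_n^\dagger S_m+\text{H.c.},\rho],\qquad \theta=\pi|n-m|a/d. \tag{7}$$

A *jump term* acts on at most $R+1$ consecutive atoms through traceless single-atom operators $l_n$:

$$\mathcal L_\mu=4\gamma\,\mathcal D\Big[\sum_n l_n\Big],\qquad \|e^{i\varphi}l_n+\text{H.c.}\|\le1\ \text{ for all }\varphi, \tag{8}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

Let $M=(R+1)(18R+3)$ and $T_0=2MDJt'/\gamma$. In Appendix A, we show that for every $T\ge T_0$,

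$$\bar{\mathcal L}\equiv\frac{t'}{T}\mathcal L'=-i[H_1,\cdot\,]+\frac1M\sum_\mu\mathcal L_\mu. \tag{9}$$

The terms fall into $M$ classes, and terms in the same class act on disjoint sets of atoms.

## IV. Correlated spin dynamics in a giant-atom quantum simulator

We first realize each type of term on a group of atoms that share a carrier $e^{-i\omega t}$ with $\omega\tau_0\in2\pi\mathbb Z$. Since all delays are multiples of $\tau_0$, the carrier drops out of Eq. (4). For $|n-m|\le R$, including $n=m$, the four delays between the points of atoms $n$ and $m$ are

$$\Delta,\quad\Delta,\quad\tau+\Delta,\quad\tau-\Delta,\qquad\text{with }\Delta=|n-m|a/v<\tau. \tag{10}$$

### A. Exchange

We take $A_n(t)=e^{-i\omega t}e^{-i\pi t/\tau}S_n$, which places the atom at a decoherence-free frequency. The four delays give the phase sum

$$2e^{i\theta}+e^{i(\pi+\theta)}+e^{i(\pi-\theta)}=2i\sin\theta. \tag{11}$$

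This vanishes for $n=m$, so an atom alone in its group is idle. For a pair, we use $[S_n^\dagger S_m,X]=[S_n^\dagger,X]S_m+S_n^\dagger[S_m,X]$ to find $\mathcal G_tX=i\gamma\sin\theta\,[S_n^\dagger S_m+\text{H.c.},X]$. This is the adjoint of Eq. (7), i.e., the interaction of Ref. [1] in a rotated basis.

### B. Correlated dissipation

A general $l_n$ is not a rotated lowering operator, so the control cannot produce it directly. However, there is always an operator $\tilde l_n$ such that both $l_n+\tilde l_n$ and $l_n-\tilde l_n$ are rotated lowering operators (Appendix A). We alternate between them:

$$A_n(t)=e^{-i\omega t}\,[\,l_n+\zeta(t)\tilde l_n\,],\qquad \zeta(t)=(-1)^{\lfloor t/\tau\rfloor}.$$

We now average Eq. (4) over the period $2\tau$. Terms containing one $l$ and one $\tilde l$ vanish, since $\zeta$ has zero mean. Terms containing two $\tilde l$ are weighted by the autocorrelation $c(\Delta)=\overline{\zeta(t)\zeta(t-\Delta)}$. This function is even and satisfies $c(\Delta+\tau)=-c(\Delta)$, so

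$$2c(\Delta)+c(\tau+\Delta)+c(\tau-\Delta)=0. \tag{12}$$

The unwanted parts $\tilde l_n$ thus cause neither decay nor interaction. The remaining terms give $2\gamma([L^\dagger,X]L+L^\dagger[X,L])$ with $L=\sum_nl_n$, which is the adjoint of Eq. (8).

### C. Running all terms in parallel

We divide every interval $[j\tau_0,(j+1)\tau_0)$ into $M$ equal slots and assign one class of terms to each slot. Because the delays are multiples of $\tau_0$, light emitted in one slot always arrives in the same slot. Switching between classes therefore does not disturb the interference in Eqs. (11) and (12).

In a given slot, the atoms of each active term form a group, and each remaining atom forms a group by itself. Let $\lambda_n(t)$ be the index of the leftmost atom in the group of atom $n$, so that $n-R\le\lambda_n\le n$. We give atom $n$ the carrier

$$\omega_n(t)=\frac{2\pi}{\tau_0}\Big\{r_0+q\big[(\lambda_n(t)-1)\bmod P\big]\Big\},\qquad P=\min\{N,\ 2\lceil vT/a\rceil+4R+4\}. \tag{13}$$

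The integer $r_0$ selects the working band, and the integer $q\ge1$ sets the carrier spacing. A carrier is reused only by groups too far apart for light to connect them during the run. We set $A_n(t)=e^{-i\omega_n(t)t}F_n(t)$, with the envelope

$$F_n(t)=\begin{cases}e^{-i\pi t/\tau}S_n&\text{in an exchange term},\\ l_n+\zeta(t)\tilde l_n&\text{in a jump term},\\ e^{-i\pi t/\tau}\sigma_n^-&\text{when idle}.\end{cases} \tag{14}$$

The properties of $\zeta$ used above also hold when the average is restricted to one slot. Hence, with the sum in $\mathcal G_t$ restricted to points in the same group,

$$i[H_1,X]+\frac1{2\tau}\int_{2j\tau}^{2(j+1)\tau}\mathcal G_tX\,dt=\bar{\mathcal L}^\dagger X. \tag{15}$$

Equation (14) calls for a single-qubit rotation at each slot boundary. We allow this rotation to take a time $t_{\rm pul}\le\tau_0/M$, during which the mismatch with the new path is removed at a constant rate of at most $\pi/t_{\rm pul}$.

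As an example, consider the two-qubit Zeno model of Ref. [3], where $\sin\theta=1/2$. Two slots suffice: one for exchange, and one for the jump $l_1=\cos\phi\,\sigma_1^-$ with $\tilde l_1=i\sin\phi\,\sigma_1^-$. The ratio of decay to coupling is then $8\cos^2\phi$. Varying $\phi$ sweeps it through the quantum Zeno crossover at 4.

## V. Simulation errors from delays and other imperfections

From here on, $C$ denotes constants that depend only on $D$ and grow at most polynomially with it.

### A. Upper bound on the error

**Result 1.** Take any $N$, any model of Section III, any initial atomic state $\rho(0)$, and any run time $T\ge T_0$ that is a positive multiple of $2\tau$. Under the exact dynamics of Eq. (1), every observable $O$ on $w$ consecutive atoms satisfies

$$\left|\langle O_T\rangle-\mathrm{Tr}\big[O\,e^{\mathcal L't'}\rho(0)\big]\right|\le C\|O\|\,(w+\gamma T)^3\,\varepsilon_0, \tag{16}$$

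where

$$\varepsilon_0=\gamma\tau+\xi+\frac{t_{\rm pul}}{\tau},\qquad \xi=\frac{(1+\gamma\tau P)\ln(2P)}{q}.$$

The proof is given in Appendix C. The term $\gamma\tau$ covers both the delays within a group and the time averaging, so there is no separate Trotter error to balance. The term $\xi$ is the crosstalk between groups. Its logarithm arises because the detuning between groups grows linearly with their distance, making the sum over groups a harmonic series.

### B. Lower bound on the error

The last two terms of $\varepsilon_0$ can be reduced by better control. The first cannot.

**Result 2.** Let the target be any unitary evolution $W$, and let $\gamma\tau_0\le0.01$. For any open-loop single-atom control, however strong, and any run time $T\ge\tau_0$, there are a product initial state and an observable $O=W\sigma_1^uW^\dagger$ whose simulation error is at least

$$\frac{\gamma\tau_0}{18}=\frac{\gamma\tau}{18D}. \tag{17}$$

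If $W$ acts only on atoms 1 and 2, then $O$ is a two-site observable, so Result 1 has the optimal order in $\gamma\tau$. Physically, some light leaves the end of the chain before any interference has had time to build up. We give the proof in Appendix D.

### C. Extra decay and dephasing

Suppose that each atom also decays and dephases through other, independent Markovian environments, at rates $\Gamma_{\rm ex}$ and $\Gamma_\phi$. Equation (16) then holds with $(\Gamma_{\rm ex}+\Gamma_\phi)/\gamma$ added to $\varepsilon_0$ (Appendix C). The coherence required of each atom thus does not grow with $N$.

## VI. Scaling up the giant-atom quantum simulator

### A. Chains of any length

Let $\gamma\tau\le1$. We choose the smallest allowed $T$, together with $q=\lceil(1+\gamma\tau P)\ln(2P)/(\gamma\tau)\rceil$ and $t_{\rm pul}=\gamma\tau\tau_0/M$. Then $\varepsilon_0\le3\gamma\tau$, and the error is at most

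$$C\|O\|\,(w+Jt')^3\,\gamma\tau. \tag{18}$$

Since $P\le C(1+Jt')/(\gamma\tau)$, the carriers occupy a band of width

$$\frac{2\pi qP}{\tau_0}\le C\gamma\,\frac{(1+Jt')^2\ln(2P)}{(\gamma\tau)^3}. \tag{19}$$

None of these bounds depends on $N$. In particular, the travel time along the whole chain may exceed both $1/\gamma$ and $T$ by any factor.

For all-to-all models, we instead take $a=\ell$ and $d=N\ell$, so that $R=N-1$ and $D=N$. Result 1 then covers every $3N\times3N$ matrix $\Gamma'$, with resources polynomial in $N$.

### B. Arbitrary finite-range Lindbladians

Jump operators that are products of spin operators lie outside Eq. (6). They can be reached with ancilla atoms on the same waveguide.

**Result 3.** Fix $k$ and a layout. Let $\mathcal L'$ be a sum of Lindblad generators, one for each block of $k$ consecutive qubits in a chain of $N$, each of diamond norm at most $J$. A chain of $3N$ giant atoms can simulate any observable of unit norm on $w$ consecutive qubits to accuracy $\epsilon$. The required $1/(\gamma\tau)$, the run time, and the control strengths (the last two in units set by $\gamma$) are polynomial in $w$, $Jt'$, and $1/\epsilon$, and independent of $N$.

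The reduction to gates and resets is the standard one [18,19]. What Result 1 adds is that these operations can all run in parallel through one waveguide. Details are given in Appendix E.

### C. Potential limitations

The main cost of the protocol is bandwidth. It needs modulation faster than $1/\tau$, and a tuning range much larger than the range of order $2\pi/\tau$ used in Ref. [3]. The coupling must be flat, and the dispersion linear, over that range. We have optimized neither Eq. (19) nor the constants. Our results are therefore scaling guarantees, and they do not provide useful error bars at the device parameters of Ref. [3].

We have also assumed two-level atoms and a lossless, reflection-free waveguide at zero temperature. The post-selected dynamics studied in Ref. [3] is not covered. Finally, Result 2 does not exclude improvements through encoding, measurement feedback, or error mitigation.

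## VII. Conclusion

We have shown that propagation delays place no limit on the size of a giant-atom quantum simulator for local observables. With control synchronized to the delays, a single waveguide supplies general two-body interactions and correlated dissipation to all atoms at once. The error is set by the travel time across one atom, and its linear dependence on that time is optimal.

The most pressing question left open is how little bandwidth suffices, since that decides when the protocol becomes practical. It would also be valuable to extend the analysis to the multilevel atoms and two-dimensional architectures of Ref. [4].

## Appendix A: Decomposition of the model

**Hamiltonian.** For rotated lowering operators with frames $(\mathbf e_1,\mathbf e_2)$ and $(\mathbf e_1',\mathbf e_2')$,

$$S_n^\dagger S_m+\text{H.c.}=\tfrac12\sum_{j=1,2}(\mathbf e_j\cdot\boldsymbol\sigma_n)(\mathbf e'_j\cdot\boldsymbol\sigma_m).$$

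Let $\mathbf e_1$ point along $u$, and let $\mathbf f_{1,2,3}$ be orthonormal with $\mathbf f_1$ along $u'$. For $|c|\le1$, the two choices

$$(\mathbf e_1',\mathbf e_2')=(c\,\mathbf f_1\pm\sqrt{1-c^2}\,\mathbf f_3,\ \pm\mathbf f_2)$$

add up to $c\,\sigma_n^u\sigma_m^{u'}$. Equation (9) requires $c=Mt'J'^{\,uu'}_{nm}/(\gamma T\sin\theta)$. Since $\sin\theta\ge\sin(\pi/D)\ge2/D$, we have $|c|\le1$ for $T\ge T_0$. The on-site fields, multiplied by $t'/T$, form $H_1$.

**Dissipator.** We apply Cholesky elimination to $\Gamma'$ in order of increasing site index. A zero pivot has a zero row, by positivity, and is skipped. Eliminating an index on site $n$ changes only entries within the sites $n,\dots,n+R$, so the band structure is preserved.

We obtain $\Gamma'=\sum_\mu c_\mu c_\mu^\dagger$, with at most three vectors starting at each site $n$, each supported on $n,\dots,n+R$. Their entries obey $|c_{\mu,nu}|^2\le J$, because the diagonal of $\Gamma'$ does. We set $l_n=\sqrt{Mt'/(4\gamma T)}\sum_uc_{\mu,nu}\sigma_n^u$. Then

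$$\|e^{i\varphi}l_n+\text{H.c.}\|^2\le3MJt'/(\gamma T)\le1 .$$

**Classes.** At most $18R+3$ terms start at each site $n$. We number them, and classify each term by its number and by $n\bmod(R+1)$. This gives $M$ classes of disjoint terms and establishes Eq. (9).

**The operator $\tilde l$.** Write $l=(\mathbf x-i\mathbf y)\cdot\boldsymbol\sigma/2$ with real vectors $\mathbf x,\mathbf y$. The condition in Eq. (8) reads $|\mathbf x\cos\varphi+\mathbf y\sin\varphi|\le1$. Phase factors preserve the set of rotated lowering operators, so we may assume that this length is largest at $\varphi=0$. Then $\mathbf x=c\,\mathbf e_1$ and $\mathbf y=c\kappa\,\mathbf e_2$, with $c,\kappa\in[0,1]$ and $\mathbf e_{1,2,3}$ orthonormal. Define

$$\tilde{\mathbf x}=\sqrt{1-c^2}\,\mathbf e_2,\qquad \tilde{\mathbf y}=-\kappa\sqrt{1-c^2}\,\mathbf e_1+\sqrt{1-\kappa^2}\,\mathbf e_3 .$$

For either sign, $\mathbf x\pm\tilde{\mathbf x}$ and $\mathbf y\pm\tilde{\mathbf y}$ are orthonormal. Thus $\tilde l=(\tilde{\mathbf x}-i\tilde{\mathbf y})\cdot\boldsymbol\sigma/2$ has the required property.

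## Appendix B: Equation of motion for correlation functions

To define Eq. (1), we smear $b_{R,L}$ with a smooth, even, nonnegative function of unit integral and small compact support. This replaces $\delta$ in Eq. (2) by another such function, and the Dyson series then converges on states with finitely many photons. The white-noise model is the limit in which the smearing is removed [20].

For $k\le3$ atomic operators of norm at most 1, and times in $[0,T]$, consider

$$G=\langle(X_1)_{t_1}\cdots(X_k)_{t_k}\rangle=\langle U(0,t_1)X_1U(t_1,t_2)\cdots X_kU(t_k,0)\rangle,$$

where $U(t_a,t_b)=U(t_a)U^\dagger(t_b)$. Clearly $|G|\le1$. We call the $k+1$ propagators *legs*.

Single out one operator $X$, which acts on $w$ atoms and sits at time $t$. Differentiating with respect to $t$ replaces $X$ by

$$i[H_1,X]+i\sum_\alpha\left([A_\alpha^\dagger(t),X]B_\alpha(t)+B_\alpha^\dagger(t)[A_\alpha(t),X]\right).$$

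By differentiating $U(t_a,s)B_\alpha(t)U(s,t_b)$ with respect to $s$, we find, for either order of $t_a$ and $t_b$,

$$[B_\alpha(t),U(t_a,t_b)]=-i\sum_\beta\int_{t_b}^{t_a}ds\,K_{\alpha\beta}(t-s)\,U(t_a,s)A_\beta(s)U(s,t_b). \tag{B1}$$

We use this identity and its adjoint to move $B_\alpha$ to the right and $B_\alpha^\dagger$ to the left, until they annihilate the vacuum. The result is

$$\begin{aligned}\partial_tG={}&i\,G\big[X\to[H_1,X]\big]\\&+\sum_{\alpha,\beta}\ \sum_{\text{right legs}}\int_{t_b}^{t_a}ds\,K_{\alpha\beta}(t-s)\,G\big[X\to[A_\alpha^\dagger(t),X];\ A_\beta(s)\big]\\&+\sum_{\alpha,\beta}\ \sum_{\text{left legs}}\int_{t_a}^{t_b}ds\,K_{\alpha\beta}(t-s)\,G\big[X\to[X,A_\alpha(t)];\ A^\dagger_\beta(s)\big].\end{aligned} \tag{B2}$$

The operator after the semicolon is inserted at time $s$ in the leg $U(t_a,t_b)$.

Only $2w$ points $\alpha$ contribute. Since $|t-s|\le T$, the points $\beta$ belong to atoms $m$ with

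$$|n-m|\le\lceil vT/a\rceil+R+1, \tag{B3}$$

where $n$ is the atom of $\alpha$. There are at most $P$ such atoms. Each kernel has total weight $\gamma$, and $\|[H_1,X]\|\le C\gamma w$. Hence

$$|\partial_tG|\le C\gamma Pw, \tag{B4}$$

uniformly in the smearing.

By the Arzelà–Ascoli theorem, all these correlation functions converge uniformly along a subsequence as the smearing is removed. Every such limit obeys the Lipschitz bound (B4). Because the $A_n$ are piecewise continuous, it also obeys the time integral of Eq. (B2) for $k\le2$, with the kernel of Eq. (2).

Each delta function then gives one term, with $s=t\pm\tau_{\alpha\beta}$ and weight of modulus at most $\gamma/2$. The term is present when $s$ lies on the leg, and a delta function at the end of a leg counts half. For $k=1$, this is Eq. (3).

## Appendix C: Proof of Result 1

We may assume $\gamma\tau\le1$ and $\xi\le1$, since Eq. (16) is otherwise trivial.

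### 1. Crosstalk

Let $k\le2$, and integrate Eq. (B2) over an interval of length at most $2\tau$. Consider one term, with $\alpha$ on atom $n$ and $\beta$ on atom $m$. We split the interval into at most $C$ pieces, on each of which $\lambda_n(t)$ and $\lambda_m(s)$ are constant and the term is either present or absent throughout. We call a piece *resonant* if $\lambda_n(t)=\lambda_m(s)$, which requires $|n-m|\le R$.

On a nonresonant piece, Eqs. (13) and (B3) imply that either $P=N$ or $|\lambda_n-\lambda_m|\le P/2$. In both cases,

$$|\omega_n-\omega_m|\ge\frac{2\pi q}{\tau_0}|\lambda_n-\lambda_m|\ge\frac{2\pi q}{\tau_0}\max\{1,|n-m|-R\}.$$

Up to its weight and a constant phase, the integrand is $e^{\pm i(\omega_n-\omega_m)t}f(t)$. Here, $f$ is a correlation function of at most three operators, with the envelopes $F$ in place of the $A$, and $|f|\le2$.

The envelopes, including the pulses, have total variation at most $C$ on the interval. Moving the two insertion times contributes a variation of at most $C\gamma\tau Pw$, by Eq. (B4). Integration by parts therefore gives

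$$\left|\int e^{\pm i(\omega_n-\omega_m)t}f\,dt\right|\le\frac{2\sup|f|+\mathrm{Var}f}{|\omega_n-\omega_m|}\le\frac{C\tau(1+\gamma\tau Pw)}{q\max\{1,|n-m|-R\}}.$$

The sum over $m$ produces a factor of at most $C\ln(2P)$, and the sum over $\alpha$ a factor $2w$. All nonresonant pieces together thus contribute at most

$$C\gamma\tau w^2\xi. \tag{C1}$$

The resonant pieces and $H_1$ contribute at most $C\gamma\tau w$. Consequently, for $k\le2$, moving one time in $G$ by at most $2\tau$ changes $G$ by at most

$$C\gamma\tau w(1+w\xi). \tag{C2}$$

### 2. One period

Let $T_j=2j\tau$, and let $X$ act on $w$ atoms. We claim that for $j\ge1$,

$$\left|\langle X_{T_{j+1}}\rangle-\langle(e^{2\tau\bar{\mathcal L}^\dagger}X)_{T_j}\rangle\right|\le C\gamma\tau w^2\varepsilon_0\|X\|. \tag{C3}$$

Take $\|X\|=1$. If $\gamma\tau w>1$, the claim holds because the left-hand side is at most 2. Otherwise, we integrate Eq. (3) over the period and make four replacements.

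1. We drop the nonresonant pieces, at the cost (C1). The schedule has period $\tau_0$, so $\lambda_m(s)=\lambda_m(t)$, and the remaining terms are exactly those within a group. Their delays are below $2\tau$, so all of them are present for $j\ge1$.
2. In the remaining terms, whose number is at most $Cw$, we replace the actual envelopes by those of Eq. (14). They differ only for a total time $Ct_{\rm pul}$, so the cost is $C\gamma wt_{\rm pul}$.
3. In these terms and in the $H_1$ term, we move all Heisenberg subscripts to $T_j$. By Eq. (C2), the cost is $C(\gamma\tau w)^2(1+w\xi)\le C\gamma\tau w^2(\gamma\tau+\xi)$. By Eq. (15), the integral has now become $2\tau\langle(\bar{\mathcal L}^\dagger X)_{T_j}\rangle$.
4. We replace $X+2\tau\bar{\mathcal L}^\dagger X$ by $e^{2\tau\bar{\mathcal L}^\dagger}X$. The semigroup is a contraction, and only terms that overlap an operator act on it. The cost is therefore at most $2\tau^2\|(\bar{\mathcal L}^\dagger)^2X\|\le C(\gamma\tau w)^2$.

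Adding the four costs proves Eq. (C3). For $j=0$, Eq. (C2) and $\|\bar{\mathcal L}^\dagger X\|\le C\gamma w\|X\|$ bound the left-hand side of Eq. (C3) by

$$C\gamma\tau w^2\|X\|. \tag{C4}$$

### 3. Locality of the target evolution

Let $\Lambda_r$ contain the atoms within distance $rR$ of the support of $O$, and let $\bar{\mathcal L}_r$ contain the terms of $\bar{\mathcal L}$ inside $\Lambda_r$. Define $O^{(r)}(s)=e^{s\bar{\mathcal L}_r^\dagger}O$, $Y_0=O^{(0)}$, and $Y_r=O^{(r)}-O^{(r-1)}$.

The terms in $\bar{\mathcal L}_{r+1}-\bar{\mathcal L}_r$ have total norm at most $C_1\gamma$, with $C_1$ a constant of the same type as $C$. They do not touch $\Lambda_{r-1}$, so they annihilate $O^{(r-1)}$. Duhamel's formula then gives

$$Y_{r+1}(s)=\int_0^se^{(s-s_1)\bar{\mathcal L}_{r+1}^\dagger}\big(\bar{\mathcal L}_{r+1}^\dagger-\bar{\mathcal L}_r^\dagger\big)Y_r(s_1)\,ds_1 .$$

By induction, $\|Y_r(s)\|\le\|O\|(C_1\gamma T)^r/r!$ for $s\le T$. This is at most $2^{-r}\|O\|$ for $r>r_1=\lceil2eC_1\gamma T\rceil$. Since $|\Lambda_r|\le w+2rR$, the expansion $e^{s\bar{\mathcal L}^\dagger}O=O^{(r_1)}+\sum_{r>r_1}Y_r$ is a sum of operators $X_\nu$, acting on $w_\nu$ atoms, with

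$$\sum_\nu w_\nu^2\|X_\nu\|\le C(w+\gamma T)^2\|O\|. \tag{C5}$$

### 4. Summation over periods

Let $O^{[j]}=e^{(T-T_j)\bar{\mathcal L}^\dagger}O$. Since $T\bar{\mathcal L}=t'\mathcal L'$, the simulation error is the telescoping sum

$$\sum_{j=0}^{T/2\tau-1}\left[\langle O^{[j+1]}_{T_{j+1}}\rangle-\langle(e^{2\tau\bar{\mathcal L}^\dagger}O^{[j+1]})_{T_j}\rangle\right].$$

We expand each $O^{[j+1]}$ as in Eq. (C5) and apply Eq. (C3) or (C4) to each part. The sum is at most $C\|O\|(w+\gamma T)^2(\gamma\tau+\gamma T\varepsilon_0)$, which implies Eq. (16). ∎

### 5. Two extensions

*Piecewise-constant targets.* Suppose that the target consists of $n_s$ stages, each lasting a whole number of periods. Part 1 is unchanged, since it does not use the periodicity of the schedule. Resonant terms reach back less than $2\tau$, so Eq. (C3) holds in every period except the first of each stage, where Eq. (C4) holds. Part 3 carries over to time-ordered exponentials. The error is thus at most

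$$C\|O\|(w+\gamma T)^2(n_s\gamma\tau+\gamma T\varepsilon_0). \tag{C6}$$

*Extra noise.* We represent extra decay and dephasing by separate white-noise fields for each atom. They add terms of total weight at most $C\Gamma w$ to Eq. (B2), where $\Gamma=\Gamma_{\rm ex}+\Gamma_\phi$. We may assume $\Gamma\le\gamma$, as the claim is otherwise trivial. Then Eqs. (B4), (C1), (C2), and (C4) keep their form. Dropping the new terms in part 2 costs $C\Gamma\tau w$, which adds $\Gamma/\gamma$ to $\varepsilon_0$.

## Appendix D: Proof of Result 2

Let $x=\gamma\tau_0$. We prepare atom 1 in a maximally entangled state $|\Phi\rangle$ with a reference qubit, and all other atoms in their ground states.

During $[0,\tau_0]$, no light travels from one coupling point to another. Atom 1 therefore undergoes ordinary driven decay into four independent outputs, each with jump operator $\sqrt{\gamma/2}\,A_1(t)$. The left-moving output of the leftmost point never meets a coupling point again. We call the light emitted into it during $[0,\tau_0]$ *lost*.

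At time $\tau_0$, write the component of the state that contains lost light as $\Psi_1+\Psi_2$. In $\Psi_1$, atom 1 has emitted exactly one photon, and in $\Psi_2$, at least two. The total emission rate is at most $2\gamma$, so $\|\Psi_2\|^2\le(2x)^2/2=2x^2$.

The no-emission propagator $Z(t,s)$ has singular values of at least $e^{-\gamma(t-s)}$, whatever the control. Since $\mathrm{Tr}A_1^\dagger A_1=1$,

$$\|\Psi_1\|^2=\frac\gamma2\int_0^{\tau_0}\|Z(\tau_0,t)A_1(t)Z(t,0)|\Phi\rangle\|^2dt\ge\frac x4e^{-2x}. \tag{D1}$$

We now complete the run, apply $W^\dagger$, and test whether atom 1 and the reference are in $|\Phi\rangle$. Let $Q$ be the projector for failing this test, evolved back to time $\tau_0$, and let $\mathcal F$ be the probability of passing. Since $Q$ does not act on the lost light,

$$1-\mathcal F\ge\|Q(\Psi_1+\Psi_2)\|^2 ,$$

and different emission times in $\Psi_1$ add incoherently.

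For each emission time, the operator in Eq. (D1) has rank one. The reference is then in a product state with everything else, and the test fails with probability at least $1/2$. Hence $\|Q\Psi_1\|^2\ge\|\Psi_1\|^2/2$. For $x\le0.01$, the triangle inequality gives

$$1-\mathcal F\ge\frac x8\left(e^{-x}-4\sqrt x\right)^2 .$$

On the other hand, let $\mathcal E$ be the single-qubit channel on atom 1 defined by the run followed by $W^\dagger$. Then

$$\mathcal F=\tfrac14\Big(1+\sum_u\tfrac12\mathrm{Tr}[\sigma^u\mathcal E(\sigma^u)]\Big).$$

If each $W\sigma_1^uW^\dagger$ has error at most $\epsilon$ when atom 1 starts in either eigenstate of $\sigma_1^u$, each term in the sum is at least $1-\epsilon$. Thus $\mathcal F\ge1-3\epsilon/4$, and

$$\epsilon\ge\frac x6\left(e^{-x}-4\sqrt x\right)^2\ge\frac x{18}.\qquad\blacksquare$$

## Appendix E: Proof of Result 3

In this appendix, constants may also depend on $k$. We sort the generators into $k$ classes of disjoint blocks and use a first-order product formula with $n_T$ steps.

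For an operator $X$ on $w$ qubits, a Taylor expansion as in part 2 of Appendix C bounds the error of one step by $C(Jt'w/n_T)^2\|X\|$. Telescoping and Eq. (C5), with $J$ and $t'$ in place of $\gamma$ and $T$, give a total error of at most $C(w+Jt')^2(Jt')^2/n_T$. We choose $n_T$ to make this at most $\epsilon/3$.

Each factor in the product is a channel on $k$ qubits. It can be realized by a unitary on these qubits and $2k$ ancillas in their ground states, followed by a reset of the ancillas. We place two ancilla atoms next to each system atom. Each unitary then acts on $3k$ consecutive atoms and is a product of a bounded number of nearest-neighbor gates. Every layer of such gates is generated by a Hamiltonian of the form (5).

We implement each reset by on-site decay for $b$ lifetimes, which differs from an exact reset by at most $Ce^{-b/2}$ in diamond norm. At most $Cn_T(w+n_T)$ resets lie in the backward cone of the observable. Taking $b=C\ln(2n_Tw/\epsilon)$ thus keeps their total error below $\epsilon/3$.

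The resulting target is piecewise of the form (6), with $n_s\le Cn_T$ stages and $\gamma T\le Cn_Tb$. We choose $q$ and $t_{\rm pul}$ as in Section VI A. By Eq. (C6), the remaining error is below $\epsilon/3$ once $\gamma\tau$ is smaller than an inverse polynomial in $w$, $Jt'$, and $1/\epsilon$. The bandwidth and pulse rates are then polynomial in the same quantities, and none of these choices depends on $N$. ∎
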